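\documentclass[12pt]{amsproc}
\usepackage{amssymb,mathrsfs}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathscr U}
\newcommand{\LL}{\mathscr L}
\newcommand{\cc}{\mathfrak c}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{$\aleph$-injective ultraproducts, good ultrafilters and $\ell_\infty/c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno proved that a Lindenstrauss ultraproduct over a countably incomplete $\aleph$-good ultrafilter is $(1,\aleph)$-injective. We show in {\sf ZFC} that every $\LL_{\infty,\lambda}$ ultraproduct over such an ultrafilter is universally $(\lambda,\aleph)$-injective. We also prove the converse, with no bound on the norms of the extensions: if all Lindenstrauss ultraproducts over an ultrafilter are $\aleph$-injective, then the ultrafilter is $\aleph$-good. The Fr\'echet filter behaves differently. Martin's axiom implies that $\ell_\infty/c_0$ is $(2,\cc)$-injective, and it is consistent with arbitrarily large continuum that it is universally $(2,\cc)$-injective. Neither $2$ nor $\cc$ can be improved when $\cc>\aleph_1$. This solves three problems of those authors.
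\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the extension of operators whose domain is small and whose values lie in an ultraproduct or in $\ell_\infty/c_0$. We use the terminology of Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno \cite{aleph}.

\begin{defin}
Let $\aleph$ be an uncountable cardinal. A Banach space $E$ is \emph{$\aleph$-injective} if each operator $t:Y\to E$ has an extension $T:X\to E$ whenever $Y\subset X$ are Banach spaces and $\dens X<\aleph$. It is \emph{universally $\aleph$-injective} if this holds whenever $\dens Y<\aleph$. One writes $(\lambda,\aleph)$ in place of $\aleph$ if $T$ can be chosen with $\|T\|\le\lambda\|t\|$.
\end{defin}

For $\aleph=\aleph_1$ it is known that every $\LL_\infty$ ultraproduct over a countably incomplete ultrafilter is universally $\aleph_1$-injective \cite{sep}. For larger cardinals, \cite[Theorem 5.2]{aleph} gives the $(1,\aleph)$-injectivity of Lindenstrauss ultraproducts over countably incomplete $\aleph$-good ultrafilters. Its proof uses intersections of balls, so it is tied to the constant $1$, and it yields the universal property only under {\sf GCH}. Problems 5 and 6 of \cite{aleph} ask whether {\sf GCH} can be dropped and whether $\LL_\infty$-spaces can replace Lindenstrauss spaces.

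Problem 4 of \cite{aleph} asks whether $\ell_\infty/c_0$ can be $\aleph_2$-injective; see also \cite[Section 6.4.3]{book}. The closest result we know is due to Koszmider and Rojek \cite{KR}. They proved it consistent with large continuum that, for $\kappa<\cc$, operators $c_0(\kappa)\to\ell_\infty/c_0$ extend to all superspaces and isomorphisms between copies of $c_0(\kappa)$ in $\ell_\infty/c_0$ extend to automorphisms. They left open the case of general domains.

The paper is arranged as follows. Section~\ref{pre} collects the background. In Section~\ref{good} we answer Problems 5 and 6 affirmatively, with the exact constant (Theorem~\ref{positive}). In Section~\ref{bad} we show that this property characterizes good ultrafilters (Theorem~\ref{main}). If $\U$ is sufficiently regular, any one infinite-dimensional space $B$ is enough: $B_\U$ is $\aleph$-injective exactly when $B$ is an $\LL_\infty$-space and $\U$ is $\aleph$-good. Whether regularity can be omitted here is independent of {\sf ZFC} (Theorem~\ref{single}). Section~\ref{frechet} solves Problem 4, first under Martin's axiom (Theorem~\ref{MA}) and then, by forcing, in its universal form (Theorem~\ref{forcing}). In particular, both statements of Koszmider and Rojek can hold for all spaces of density less than $\cc$.

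\section{Preliminaries}\label{pre}

\subsection{Notations, conventions}
Banach spaces are real, $\N=\{0,1,\dots\}$, and $\kappa$ is an infinite cardinal. Results of \cite{aleph} are numbered as in its arXiv version. For forcing we follow \cite{kunen}.

A space is an $\LL_{\infty,\lambda}$-space if each finite-dimensional subspace lies in one that is $\lambda$-isomorphic to some $\ell_\infty^n$. It is an $\LL_\infty$-space if this holds for some $\lambda$, and a Lindenstrauss space if it holds for all $\lambda>1$.

\subsection{Local injectivity}\label{local}
We call $E$ \emph{locally $\lambda$-injective} if for every finite-dimensional $F\subset E$ and $\e>0$ there are $n$ and operators $u:F\to\ell_\infty^n$, $v:\ell_\infty^n\to E$ such that $\|u\|\le1$, $\|v\|\le\lambda+\e$ and $vu$ is the inclusion. Thus $\LL_{\infty,\lambda}$-spaces are locally $\lambda$-injective and Lindenstrauss spaces are locally $1$-injective. A $(\lambda,\aleph_1)$-injective space is locally $\lambda$-injective too: embed $F$ almost isometrically into some $\ell_\infty^n$ and extend the inverse of the embedding.

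\subsection{Ultrafilters}
Let $\U$ be an ultrafilter on $I$. ``For most $i$'' means for all $i$ in some member of $\U$. The ultrafilter is \emph{countably incomplete} if it contains a decreasing sequence $(I_n)$ with empty intersection. It is \emph{$\kappa$-regular} if there are finite sets $F_i\subset\kappa$ such that each $\alpha<\kappa$ belongs to $F_i$ for most $i$.

Write $\fin(S)$ for the family of finite subsets of $S$. The ultrafilter is \emph{$\aleph$-good} if, whenever $|S|<\aleph$ and $f:\fin(S)\to\U$ reverses inclusions, there is $g:\fin(S)\to\U$ with $g(A)\subset f(A)$ and $g(A\cup A')=g(A)\cap g(A')$ for all $A,A'$. A countably incomplete $\kappa^+$-good ultrafilter is $\kappa$-regular: take $f(A)=I_{|A|}$ and $F_i=\{\alpha:i\in g(\{\alpha\})\}$. In particular, no free ultrafilter on $\N$ is $\aleph_2$-good.

\subsection{Ultraproducts}\label{facts}
The ultraproduct $[E_i]_\U$ is the space of bounded families $(x_i)$, $x_i\in E_i$, with the seminorm $\lim_\U\|x_i\|$, modulo its kernel. If all $E_i$ equal $B$ we write $B_\U$. We use the following standard facts; see \cite{heinrich} and \cite[Chapters 2 and 4]{book}. Ultraproducts of Lindenstrauss spaces are Lindenstrauss spaces. The space $B_\U$ is an $\LL_\infty$-space if and only if $B$ is. Every $\aleph_1$-injective space is an $\LL_\infty$-space.

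The set-theoretic ultraproduct of sets $S_i$ is denoted $\langle S_i\rangle_\U$. Its subsets of the form $\langle V_i\rangle_\U$ are called \emph{internal}. If $\U$ is countably incomplete and $\aleph$-good, any family of fewer than $\aleph$ internal sets with the finite intersection property has a common point \cite[Theorem 6.1.8]{CK}. Consequently, infinite internal sets then have at least $\aleph$ points.

\section{Ultraproducts over good ultrafilters}\label{good}

The next proof is Keisler's saturation argument \cite{keisler}. We apply it to operators defined on the whole superspace, rather than to points of the ultraproduct. This is why the size of the superspace plays no role.

\begin{teor}\label{positive}
Let $\U$ be a countably incomplete $\aleph$-good ultrafilter, $E=[E_i]_\U$ and $\lambda\ge1$. The following are equivalent:
\begin{itemize}
\item[(a)] $E$ is locally $\lambda$-injective.
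\item[(b)] $E$ is $(\lambda,\aleph)$-injective.
\item[(c)] $E$ is universally $(\lambda,\aleph)$-injective.
\end{itemize}
In particular, {\rm(c)} holds if $E$ is an $\LL_{\infty,\lambda}$-space, and it holds with $\lambda=1$ if $E$ is a Lindenstrauss space.
\end{teor}

\begin{proof}
By \ref{local}, only (a)$\Rightarrow$(c) needs a proof. Let $Y\subset X$ with $\dens Y<\aleph$, and let $t:Y\to E$ have norm one. Fix an infinite dense set $S\subset Y$ with $|S|<\aleph$, and a representative $(t_i(y))$ of $ty$ for each $y\in S$. Let $(I_n)$ witness countable incompleteness. Put $f(\varnothing)=I$. For nonempty $A\in\fin(S)$, let $f(A)$ be the set of those $i\in I_{|A|}$ for which there is an operator $R:X\to E_i$ with
\begin{equation}\label{approx}
\|R\|\le\lambda,\qquad \|Ry-t_i(y)\|\le 1/|A|\quad(y\in A).
\end{equation}
The map $f$ reverses inclusions.

To see that $f(A)\in\U$, take $\e>0$ and operators $u,v$ as in \ref{local} for the span of $t(A)$. By the Hahn--Banach theorem, $ut$ extends from the span of $A$ to an operator $w:X\to\ell_\infty^n$ with $\|w\|\le1$. Representatives of the images under $v$ of the unit vectors give operators $v_i:\ell_\infty^n\to E_i$ that induce $v$. Since the ball of $\ell_\infty^n$ has finitely many extreme points, $\lim_\U\|v_i\|=\|v\|$. Hence $R_i=\frac{\lambda}{\lambda+2\e}v_iw$ has norm at most $\lambda$ for most $i$, and
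$$\lim_\U\|R_iy-t_i(y)\|\le2\e\|y\|\qquad(y\in A).$$
If $\e$ is small enough, $R_i$ satisfies \eqref{approx} for most $i$.

Let $g$ be given by goodness and put $A_i=\{y\in S:i\in g(\{y\})\}$. Every nonempty finite $A\subset A_i$ satisfies $i\in g(A)\subset I_{|A|}$. So $A_i$ is finite and $i\in f(A_i)$. Choose $T_i:X\to E_i$ satisfying \eqref{approx} for $A_i$, with $T_i=0$ if $A_i$ is empty. Then $Tx=[(T_ix)]$ defines an operator of norm at most $\lambda$. If $y\in A\in\fin(S)$ and $i\in g(A)$, then $A\subset A_i$, so $\|T_iy-t_i(y)\|\le1/|A|$. As $A$ can be arbitrarily large, $Ty=ty$. Thus $T$ extends $t$.
\end{proof}

\section{The necessity of goodness}\label{bad}

Goodness is characterized by the saturation of all set-theoretic ultraproducts \cite{keisler}. To recover it from $\aleph$-injectivity we must exclude extensions of every norm. We shall repeat one obstruction along a tree so that the errors add up. Lower bounds for projections onto spaces of continuous functions were obtained in a similar spirit by Amir \cite{amir} and Ditor \cite{ditor}.

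The first step is that goodness can be tested on pairs. This is presumably known, and we include the proof.

\begin{lema}\label{pairs}
Suppose that for every family $(P_{\alpha\beta})_{\alpha<\beta<\kappa}$ in $\U$ there are $D_\alpha\in\U$ with $D_\alpha\cap D_\beta\subset P_{\alpha\beta}$ for $\alpha<\beta<\kappa$. Then $\U$ is $\kappa^+$-good.
\end{lema}

\begin{proof}
We show by induction on $\delta\le\kappa$ that for each $f:\fin(\delta)\to\U$ there are $D_\alpha\in\U$, $\alpha<\delta$, with $\bigcap_{\alpha\in A}D_\alpha\subset f(A)$ for all nonempty $A$. For $\delta=\kappa$ one then takes $g(A)=f(\varnothing)\cap\bigcap_{\alpha\in A}D_\alpha$.

The finite case is trivial, and if $\delta$ is not a cardinal we reindex by $|\delta|$. Let $\delta$ be an infinite cardinal. For each $\beta<\delta$ choose sets $(D^\beta_\alpha)_{\alpha\le\beta}$ that work for the restriction of $f$ to $\fin(\beta+1)$. By hypothesis there are $D_\alpha\in\U$ with $D_\alpha\cap D_\beta\subset D^\beta_\alpha$ for $\alpha<\beta<\delta$, and we may assume $D_\beta\subset D_\beta^\beta$. If $\beta=\max A$, then $\bigcap_{\alpha\in A}D_\alpha\subset\bigcap_{\alpha\in A}D^\beta_\alpha\subset f(A)$.
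\end{proof}

Next we define a test pair $Y_\kappa\subset X_\kappa$. Let $\Sigma$ be the tree of finite sequences of elements of $\kappa\times\{-1,1\}$. We write $\tau|j$ for the initial segment of $\tau$ of length $j$, and $\tau(\alpha,\e)$ for the immediate successors of $\tau$. A \emph{subtree} is a nonempty subset closed under initial segments. Let $y_\tau\in\ell_\infty(\Sigma)$ be the characteristic function of $\{\sigma:\sigma\supseteq\tau\}$, and put
$$x_\tau=\sum_{\alpha,\e}\e\, y_{\tau(\alpha,\e)}\qquad\text{(pointwise sum)}.$$
Let $Y_\kappa$ be the closed span of the $y_\tau$, and $X_\kappa$ that of the $y_\tau$ and the $x_\tau$. Both have density $\kappa$. For $\tau=((\alpha_1,\e_1),\dots,(\alpha_n,\e_n))$ put
\begin{equation}\label{z}
z_\tau=y_\tau+\sum_{j=1}^n\big(y_{\tau|j}-\e_jx_{\tau|(j-1)}\big).
\end{equation}
The $j$-th term of the sum is bounded by $1$ and is supported by the sequences that extend $\tau|(j-1)$ but not $\tau|j$. All the terms of \eqref{z} are therefore disjointly supported, and $\|z_\tau\|=1$.

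\begin{prop}\label{negative}
Let $\U$ be an ultrafilter that is not $\kappa^+$-good.
\begin{itemize}
\item[(a)] $\ell_\infty(\kappa)_\U$ is not $\kappa^+$-injective.
\item[(b)] If $\U$ is $\kappa$-regular, there are integers $n_i$ such that $[\ell_\infty^{n_i}]_\U$ is not $\kappa^+$-injective.
\end{itemize}
\end{prop}

\begin{proof}
Fix sets $P_{\alpha\beta}=P_{\beta\alpha}\in\U$ for which the hypothesis of Lemma~\ref{pairs} fails. In case (a) put $F_i=\kappa$, and in case (b) let $(F_i)$ witness regularity. Let $S_i$ be the set of finite subtrees $p\subset\Sigma$ such that:
\begin{itemize}
\item the members of $p$ have length at most $|F_i|$ and involve only ordinals from $F_i$;
\item if $\tau(\alpha,\e)$ and $\tau(\beta,\e')$ are distinct members of $p$, then $\alpha\ne\beta$ and $i\notin P_{\alpha\beta}$.
\end{itemize}
Then $|S_i|=\kappa$ in case (a), and $S_i$ is finite in case (b). Put $E=[\ell_\infty(S_i)]_\U$. Let $y_{\tau,i}$ be the characteristic function of $\{p\in S_i:\tau\in p\}$.

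The rule $ty_\tau=[(y_{\tau,i})]$ defines an operator $t:Y_\kappa\to E$ of norm at most one. Indeed, let $G\subset\Sigma$ be a finite subtree. For most $i$ we have $i\in P_{\alpha\beta}$ for all distinct $\alpha,\beta$ occurring in $G$. For such $i$ and any $p\in S_i$, the subtree $p\cap G$ does not branch, so it consists of the initial segments of a single $\sigma$. Hence $\sum_{\tau\in G}c_\tau y_{\tau,i}(p)=\sum_{\tau\in G}c_\tau y_\tau(\sigma)$ for all scalars $c_\tau$.

Suppose $T:X_\kappa\to E$ extends $t$, and fix an integer $n\ge\|T\|$. Choose representatives $(x_{\tau,i})$ of $Tx_\tau$. Define $z_{\tau,i}$ from the $y_{\sigma,i}$ and $x_{\sigma,i}$ by formula \eqref{z}, so that $(z_{\tau,i})$ represents $Tz_\tau$. For $\tau$ of length $n$, let $D_\tau$ be the set of $i$ such that $\|z_{\tau,i}\|<n+1$, $|F_i|\ge n$, and $F_i$ contains the ordinals occurring in $\tau$. Then $D_\tau\in\U$. For shorter $\tau$ define, by downward recursion,
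$$D_\tau=\bigcup_{\alpha\ne\beta}\Big(\big(D_{\tau(\alpha,1)}\cap D_{\tau(\beta,-1)}\big)\setminus P_{\alpha\beta}\Big).$$
These sets also belong to $\U$. Otherwise, take a longest $\tau$ with $D_\tau\notin\U$. The sets $D'_\alpha=(D_{\tau(\alpha,1)}\cap D_{\tau(\alpha,-1)})\setminus D_\tau$ belong to $\U$ and satisfy $D'_\alpha\cap D'_\beta\subset P_{\alpha\beta}$, contrary to the choice of the $P_{\alpha\beta}$.

Pick $i\in D_\varnothing$. Starting from the root, we build a subtree $p$ all of whose nodes $\tau$ satisfy $i\in D_\tau$. To each node $\tau$ of length less than $n$ we give two successors $\tau(\alpha,1)$ and $\tau(\beta,-1)$ witnessing that $i\in D_\tau$. Then $p\in S_i$. Now walk up $p$, passing from each node $\sigma$ to a successor whose sign $\e$ satisfies $\e x_{\sigma,i}(p)\le0$. We reach a node $\tau\in p$ of length $n$, and \eqref{z} gives $z_{\tau,i}(p)\ge n+1$. This contradicts $i\in D_\tau$.
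\end{proof}

\begin{teor}\label{main}
For a countably incomplete ultrafilter $\U$ and an uncountable cardinal $\aleph$, the following are equivalent:
\begin{itemize}
\item[(a)] $\U$ is $\aleph$-good.
\item[(b)] For every $\lambda$, each ultraproduct over $\U$ that is an $\LL_{\infty,\lambda}$-space is universally $(\lambda,\aleph)$-injective.
\item[(c)] Each ultraproduct over $\U$ that is a Lindenstrauss space is $\aleph$-injective.
\item[(d)] $\ell_\infty(\kappa)_\U$ is $\kappa^+$-injective for every $\kappa<\aleph$.
\end{itemize}
\end{teor}

\begin{proof}
Theorem~\ref{positive} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c)$\Rightarrow$(d) are clear. By Proposition~\ref{negative}(a), condition (d) makes $\U$ $\kappa^+$-good for every $\kappa<\aleph$, which is (a).
\end{proof}

It remains to ask whether an arbitrary infinite-dimensional space can replace the spaces $\ell_\infty(\kappa)$. We need two results from set theory. Donder \cite{donder} proved that in the core model, and in particular if $V=L$, every uniform ultrafilter on an infinite cardinal $\mu$ is $\mu$-regular. Ellentuck and Rucker \cite{ER} proved that $\cc>\aleph_1$ is consistent with the existence of a free ultrafilter on $\N$ over which all ultrapowers of countable structures are saturated.

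\begin{teor}\label{single}
For a countably incomplete ultrafilter $\U$ and an uncountable cardinal $\aleph$, consider the following assertion.
\begin{itemize}
\item[$(*)$] For every infinite-dimensional Banach space $B$, the ultrapower $B_\U$ is $\aleph$-injective if and only if $B$ is an $\LL_\infty$-space and $\U$ is $\aleph$-good.
\end{itemize}
Then:
\begin{itemize}
\item[(a)] $(*)$ holds whenever $\U$ is $\kappa$-regular for all $\kappa<\aleph$.
\item[(b)] If $V=L$, then $(*)$ holds for all $\U$ and $\aleph$.
\item[(c)] It is consistent that $(*)$ fails for $\aleph=\aleph_2$ and some $\U$ on $\N$.
\end{itemize}
\end{teor}

\begin{proof}
The ``if'' part of $(*)$ always holds, by Theorem~\ref{positive}. Suppose $B_\U$ is $\aleph$-injective. By \ref{facts}, $B$ is an $\LL_\infty$-space, so it contains uniformly complemented, uniformly isomorphic copies of all the $\ell_\infty^n$. Hence each space $[\ell_\infty^{n_i}]_\U$ is isomorphic to a complemented subspace of $B_\U$, and is $\aleph$-injective. Now (a) follows from Proposition~\ref{negative}(b).

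(b) Restricting $\U$ to a member of least cardinality, we may assume that it is uniform on a cardinal $\mu$, and so $\mu$-regular. By (a), it suffices to show that $B_\U$ is not $\mu^{++}$-injective. Suppose it is, and put $\kappa=\mu^+=2^\mu$. By (a), $\U$ is $\kappa$-good. Take finite nonempty sets $S_i$ with $\lim_\U|S_i|=\infty$. The space $E=[\ell_\infty(S_i)]_\U$ is $\kappa^+$-injective. We regard it as a space of bounded functions on $S=\langle S_i\rangle_\U$, with the supremum norm.

Every infinite internal set $\langle V_i\rangle_\U\subset S$ contains $\kappa$ disjoint infinite internal sets. To see this, split $V_i$ into $m_i=\lfloor\sqrt{|V_i|}\rfloor$ pieces of size at least $m_i$. By \ref{facts}, the ultraproduct of the sets of pieces has at least $\kappa$ elements.

Enumerate the bounded families in $\prod_i\ell_\infty(S_i)$ as $(g_{\alpha,i})_i$, $\alpha<\kappa$. We define internal sets $V_\tau$, $\tau\in\Sigma$, starting with $V_\varnothing=S$. If $V_\tau$ is finite, all $V_{\tau(\alpha,\e)}$ are empty. Otherwise choose disjoint infinite internal sets $W_\alpha\subset V_\tau$, $\alpha<\kappa$, and put
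$$V_{\tau(\alpha,1)}=W_\alpha\cap\langle\{g_{\alpha,i}\le0\}\rangle_\U,\qquad V_{\tau(\alpha,-1)}=W_\alpha\setminus V_{\tau(\alpha,1)}.$$
For each $s\in S$ the set $\{\tau:s\in V_\tau\}$ is a subtree that does not branch. As before, $ty_\tau=1_{V_\tau}$ defines an operator $Y_\kappa\to E$. Let $T$ extend it to $X_\kappa$. From a node $\sigma$ with $V_\sigma$ infinite, pass to $\sigma(\alpha,\e)$, where $(g_{\alpha,i})_i$ represents $Tx_\sigma$ and $\e$ is such that $V_{\sigma(\alpha,\e)}$ is infinite. On this set $\e Tx_\sigma\le0$. After $n$ steps from the root we reach $\tau$ with $Tz_\tau\ge n+1$ on $V_\tau$. So $\|T\|\ge n+1$ for every $n$, which is absurd.

(c) Let $\U$ be the ultrafilter of Ellentuck and Rucker. It is not $\aleph_2$-good, and we show that $(c_0)_\U$ is $(1,\aleph_2)$-injective. By \cite[Lemma 3.1]{aleph} it suffices to find a common point of any $\aleph_1$ pairwise intersecting closed balls, say with centers $x^\alpha$ and radii $r_\alpha$. Let $D$ be the countable set of finitely supported rational sequences, equipped with the relations $\|x-y\|\le q$ for $q\in\Q$. Choose representatives of the $x^\alpha$ with terms in $D$. Working coordinatewise, one sees that the conditions $\|x-x^\alpha\|\le q$, for rational $q>r_\alpha$, are finitely satisfiable in $\langle D\rangle_\U$. This structure is saturated and has cardinality $\cc>\aleph_1$, so one element satisfies them all. That element determines the required point.
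\end{proof}

\section{The space $\ell_\infty/c_0$}\label{frechet}

By Theorems~\ref{positive} and \ref{single}, if an ultrapower of a Lindenstrauss space over a sufficiently regular ultrafilter is $\aleph$-injective, then it is so with constant $1$. We shall see that this can fail when the ultrafilter is replaced by the Fr\'echet filter. The space $\ell_\infty/c_0=C(\N^*)$ is never $\cc^+$-injective \cite[end of Section 4]{aleph}. The other limitation is a quantitative form of \cite[Proposition 4.5]{aleph}.

\begin{prop}\label{two}
If $\lambda<2$, then $\ell_\infty/c_0$ is not $(\lambda,\aleph_2)$-injective.
\end{prop}

\begin{proof}
A Hausdorff gap gives clopen sets $U_\alpha,V_\alpha\subset\N^*$, $\alpha<\omega_1$, whose unions $U$ and $V$ are disjoint but cannot be separated by a clopen set. Let $Y$ be the closed span of the $1_{U_\alpha}$ and $1_{V_\alpha}$, and let $x=1_U-1_V\in\ell_\infty(\N^*)$. Suppose $T:Y+\mathbb Rx\to C(\N^*)$ extends the inclusion and $\|T\|\le\lambda$. Since $\|x-2\cdot1_{U_\alpha}+2\cdot1_{V_\alpha}\|\le1$, we have $Tx\ge2-\lambda$ on $U$ and $Tx\le\lambda-2$ on $V$. Then a clopen set separates $U$ from $V$, a contradiction.
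\end{proof}

We now put the extension problem in combinatorial form. Let $\mathfrak A=\{N_a:a\in A\}$ be an algebra of subsets of $\N$, where $|A|=\kappa$ and repetitions are allowed. By Stone's theorem there is a homomorphism $N_a\mapsto b_a$ from $\mathfrak A$ into the power set of $\kappa$ whose kernel consists of the finite members of $\mathfrak A$. Let $E_{\mathfrak A}$ be the closed span of the classes $[1_{N_a}]$ in $\ell_\infty/c_0$. Then $\jmath[1_{N_a}]=1_{b_a}$ defines an isometric embedding $\jmath:E_{\mathfrak A}\to\ell_\infty(\kappa)$. Every subspace of $\ell_\infty/c_0$ of density at most $\kappa$ lies in such an $E_{\mathfrak A}$.

Suppose we are given further sets $b_\xi\subset\kappa$, indexed by a set $J$ disjoint from $A$. The elements of $A\cup J$ are called \emph{labels}. For a finite set $F$ of labels put
$$Z(F)=\{(1_{b_\xi}(x))_{\xi\in F}:x\in\kappa\}\subset\{0,1\}^F,$$
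and for any $Z\subset\{0,1\}^F$ put
$$\widehat Z=\Big\{\sum_{z\in Z}c_zz:\ c_z\in\Q,\ \sum_{z\in Z}|c_z|\le2\Big\}.$$
The vectors in $\widehat{Z(F)}$ are called \emph{admissible}. Restrictions of admissible vectors are admissible, and an admissible vector has an admissible extension to any larger finite set of labels. For $k\in\N$ define $e_k:A\to\{0,1\}$ by $e_k(a)=1_{N_a}(k)$. For each finite $F\subset A$,
\begin{equation}\label{eventually}
e_k|F\in Z(F)\quad\text{for all large }k,
\end{equation}
because all large $k$ lie in infinite atoms of the algebra generated by $\{N_a:a\in F\}$.

A \emph{solution} is a sequence of functions $v_k:A\cup J\to\Q$ such that $v_k|A=e_k$ and, for each finite set $F$ of labels, $v_k|F$ is admissible for all large $k$.

\begin{lema}\label{solution}
Let $W\subset\ell_\infty(\kappa)$ be the closed span of $\{1_{b_\xi}:\xi\in A\cup J\}$. If there is a solution, then there is an operator $P:W\to\ell_\infty/c_0$ such that $\|P\|\le2$ and $P\jmath$ is the inclusion of $E_{\mathfrak A}$.
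\end{lema}

\begin{proof}
If $v_k|F$ is admissible, then $|\sum_{\xi\in F}r_\xi v_k(\xi)|\le2\|\sum_{\xi\in F}r_\xi1_{b_\xi}\|$ for all scalars $r_\xi$. So we may put $P1_{b_\xi}=[(v_k(\xi))_k]$.
\end{proof}

Solutions will be built from finite pieces. The use of Martin's axiom together with norm-controlled amalgamation of measures on finite algebras appears in the work of Marciszewski and Plebanek \cite{MP}. Here we require a bound only on each of the two pieces, and this can be achieved for every algebra.

For finite $R\subset J$ and $H\subset A$, let $\Gamma(H,R)$ be the set of pairs $(z|R,z'|R)$, where $z,z'\in Z(H\cup R)$ agree on $H$. This finite set decreases as $H$ grows. So there is $H$ such that $\Gamma(H,R)\subset\Gamma(H',R)$ for all finite $H'\subset A$. We call such an $H$ \emph{sufficient for $R$}. In that case, for every finite set of labels $L\supset H\cup R$, the set $Z=Z(L)$ has the following property:
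\begin{itemize}
\item[$(\dagger)$] if $z,z'\in Z$ agree on $H$, there are $u,u'\in Z$ that agree on $L\cap A$ and satisfy $u|R=z|R$ and $u'|R=z'|R$.
\end{itemize}

\begin{lema}\label{amalgam}
Let $L^0,L^1$ be finite sets of labels, $R=L^0\cap L^1\cap J$ and $H\subset L^0\cap L^1\cap A$. Let $Z^j\subset\{0,1\}^{L^j}$, $j=0,1$, be any two sets that satisfy $(\dagger)$ and have the same projection on $H\cup R$. If $z^0\in Z^0$ and $z^1\in Z^1$ agree on $H$, there are $w^j\in\widehat{Z^j}$ such that $w^j=z^j$ on $L^j\cap A$ and $w^0=w^1$ on $R$.
\end{lema}

\begin{proof}
Take $z'\in Z^0$ that agrees with $z^1$ on $H\cup R$. Apply $(\dagger)$ to $z^0,z'$ to get $u,u'$, and put
$$w^0=z^0+\tfrac12u'-\tfrac12u.$$
Then $w^0\in\widehat{Z^0}$, $w^0=z^0$ on $L^0\cap A$, and $w^0=\frac12(z^0+z^1)$ on $R$. Define $w^1$ symmetrically.
\end{proof}

\begin{teor}\label{MA}
Martin's axiom for $\sigma$-linked partial orders implies that $\ell_\infty/c_0$ is $(2,\cc)$-injective.
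\end{teor}

\begin{proof}
Let $Y\subset X$, $\dens X\le\kappa<\cc$ and $t:Y\to\ell_\infty/c_0$. Choose $\mathfrak A$ as above with $t(Y)\subset E_{\mathfrak A}$. Extend $\jmath t$ to $t':X\to\ell_\infty(\kappa)$ with the same norm. Choose $(b_\xi)_{\xi\in J}$ with $|J|\le\kappa$ so that $t'(X)\subset W$. It suffices to find a solution, since then $Pt'$ extends $t$.

For each finite $R\subset J$ fix a sufficient set $H_R$. Call a finite set $L$ of labels \emph{closed} if $H_R\subset L$ for all $R\subset L\cap J$. Since $H_R\subset A$, every finite set of labels lies in a closed one. A condition is a triple $p=(n,L,(v_k)_{k<n})$ such that $L$ is closed, each $v_k\in\Q^L$ agrees with $e_k$ on $L\cap A$, and $e_k|(L\cap A)\in Z(L\cap A)$ for all $k\ge n$. A condition $(n',L',(v'_k))$ extends $p$ if $n'\ge n$, $L'\supset L$, $v'_k|L=v_k$ for $k<n$, and $v'_k|L$ is admissible for $n\le k<n'$. This relation is transitive.

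Any $p$ has extensions with a prescribed closed $L'\supset L$ and arbitrarily large $n'$. Indeed, choose $n'$ by \eqref{eventually}. For $n\le k<n'$, let $v'_k|L$ be an element of $Z(L)$ that agrees with $e_k$ on $L\cap A$. The values on $(L'\setminus L)\cap J$ are arbitrary. Hence a filter meeting $\kappa$ suitable dense sets yields a solution.

Let $p^0,p^1$ be conditions with the same $n$ such that $v_k^0=v_k^1$ on $R=L^0\cap L^1\cap J$ for $k<n$. We claim that they are compatible. Take a closed $L'\supset L^0\cup L^1$ and choose $n'\ge n$ for it by \eqref{eventually}. For $k<n$, let $v'_k$ extend $v_k^0\cup v_k^1$. For $n\le k<n'$, choose $z^j\in Z(L^j)$ agreeing with $e_k$ on $L^j\cap A$. Apply Lemma~\ref{amalgam} with $H=H_R$, and let $v'_k$ extend $w^0\cup w^1$. On the remaining labels, use $e_k$ in $A$ and $0$ in $J$. This gives a common extension.

Finally, give $\Q$ the discrete topology. Since $|J|\le\cc$, the product $(\Q^n)^J$ is separable. So there are countably many functions $J\to\Q^n$ such that every finite partial function is contained in one of them. By the claim, the partial order is $\sigma$-linked.
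\end{proof}

For the universal property we need a solution that includes all subsets of $\kappa$, and there are too many of them for Martin's axiom. We add their values one at a time. This follows the method by which Laver \cite{laver} and Baumgartner, Frankiewicz and Zbierski \cite{BFZ} embedded large linear orders and Boolean algebras into quotients modulo finite sets. The additional difficulty is that the values on $\mathfrak A$ are prescribed, and $\mathfrak A$ may contain Hausdorff gaps.

\begin{teor}\label{forcing}
Let $\theta$ be an uncountable regular cardinal with $\theta^{<\theta}=\theta$. There is a ccc forcing extension in which $\cc=\theta$ and $\ell_\infty/c_0$ is universally $(2,\cc)$-injective.
\end{teor}

\begin{proof}
Partition $\theta$ into $\theta$ sets of size $\theta$, indexed as $(J_\gamma)_{\gamma\in C}$ with $\gamma=\min J_\gamma$. We define a finite support iteration $(\PP_\alpha)_{\alpha\le\theta}$ with iterands $\mathbb S_\beta$.

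At a stage $\gamma\in C$, a bookkeeping function provides a ground model set $A_\gamma$ of infinite cardinality $\kappa_\gamma<\theta$, disjoint from $\theta$ and from the earlier sets $A_{\gamma'}$. It also provides $\PP_\gamma$-names for an algebra $\mathfrak A_\gamma=\{N_a:a\in A_\gamma\}$ and for associated sets $b_a\subset\kappa_\gamma$. We put $v_k(a)=e_k(a)$ for $a\in A_\gamma$. At each stage $\beta\in J_\gamma$, the bookkeeping provides a $\PP_\beta$-name for a set $b_\beta\subset\kappa_\gamma$. The sets $Z(F)$, and hence admissibility and sufficiency, do not change in later extensions.

For $\beta\in J_\gamma$, the order $\mathbb S_\beta$ consists of a largest element and all pairs $(s,F)$ such that $s$ is a finite sequence of rationals, $F\subset A_\gamma\cup(J_\gamma\cap\beta)$ is finite, and $v_k|F$ is admissible for all $k\ge|s|$. We let $(s',F')\le(s,F)$ if $s'\supset s$, $F'\supset F$, and
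$$(v_k|F)\cup\{(\beta,s'(k))\}\ \text{ is admissible for }|s|\le k<|s'|.$$
The union of the first coordinates in the generic filter is denoted $(v_k(\beta))_{k\in\N}$.

Assume inductively that $(v_k)$ is a solution on $A_\gamma\cup(J_\gamma\cap\beta)$; initially this is \eqref{eventually}. Since admissible vectors can be extended, each $(s,F)$ has extensions with any prescribed finite $F'\supset F$ and arbitrarily long $s'$. By genericity, $(v_k)$ remains a solution when the label $\beta$ is added. So in the end it is a solution on $A_\gamma\cup J_\gamma$, for every $\gamma\in C$.

We prove by induction on $\alpha\le\theta$ that $\PP_\alpha$ is ccc. Call $p\in\PP_\alpha$ \emph{determined} if for every $\beta\in\supp p$ there are $s_\beta,F_\beta,Z_\beta$ in the ground model such that
$$p|\beta\Vdash\ p(\beta)=(s_\beta,F_\beta)\ \text{ and }\ Z(F_\beta\cup\{\beta\})=Z_\beta.$$
Determined conditions are dense, by induction on the largest element $\beta$ of the support: extend $p|\beta$ to decide these three objects, and then extend it to a determined condition of $\PP_\beta$. We say that $p$ \emph{uses} $\gamma\in C$ if $\supp p$ meets $J_\gamma$.

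Let $(p^\nu)$ be an uncountable indexed family of determined conditions of $\PP_\alpha$, with data $s^\nu_\beta,F^\nu_\beta,Z^\nu_\beta$. Put
$$K^\nu_\gamma=\bigcup\{F^\nu_\beta\cup\{\beta\}:\beta\in J_\gamma\cap\supp p^\nu\}.$$
The family is \emph{prepared at $\gamma$} if there are $N\in\N$, finite sets $R\subset J_\gamma$ and $H\subset A_\gamma$, and, with $L^\nu=K^\nu_\gamma\cup H$, sets $Z^\nu\subset\{0,1\}^{L^\nu}$ and vectors $w^\nu_k\in\Q^{L^\nu}$ for $k<N$, such that the following hold.
\begin{itemize}
\item[(i)] The sets $L^\nu\cap J_\gamma$ form a $\Delta$-system with root $R$. Each $Z^\nu$ satisfies $(\dagger)$. The projection of $Z^\nu$ on $H\cup R$ and the vectors $w^\nu_k|R$ do not depend on $\nu$.
\item[(ii)] If $\beta\in J_\gamma\cap\supp p^\nu$, then $|s^\nu_\beta|\le N$ and $Z^\nu$ projects onto $Z^\nu_\beta$. Moreover, for $k<N$,
\begin{equation}\label{respect}
\begin{aligned}
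w^\nu_k(\beta)&=s^\nu_\beta(k)&&\text{if }k<|s^\nu_\beta|,\\
w^\nu_k|(F^\nu_\beta\cup\{\beta\})&\in\widehat{Z^\nu_\beta}&&\text{if }k\ge|s^\nu_\beta|.
\end{aligned}
\end{equation}
\item[(iii)] $p^\nu|\gamma$ forces that, on $L^\nu\cap A_\gamma$, the function $e_k$ agrees with $w^\nu_k$ if $k<N$, and with some element of $Z^\nu$ if $k\ge N$.
\end{itemize}
These properties survive passing to a subfamily and strengthening the conditions below $\gamma$.

\smallskip
{\sc Step 1.} \emph{If every $p^\nu$ uses $\gamma$, we can make the family prepared at $\gamma$ by passing to an uncountable subfamily and strengthening its members only below $\gamma$, keeping them determined.}

We may assume that the sets $K_\gamma^\nu\cap J_\gamma$ form a $\Delta$-system with root $R$. Let $\delta=\max(R\cup\{\gamma\})<\alpha$. The sets $b_\xi$, $\xi\in A_\gamma\cup R$, are given by $\PP_\delta$-names, so there is a $\PP_\delta$-name $\dot H$ for a set sufficient for $R$. By the inductive hypothesis $\PP_\delta$ is ccc, so $\dot H$ has only countably many possible values.

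Choose $q^\nu\le p^\nu$ in $\PP_\alpha$ that decides, in turn:
\begin{itemize}
\item the value $H^\nu$ of $\dot H$;
\item the value $Z^\nu$ of $Z(L^\nu)$, where $L^\nu=K^\nu_\gamma\cup H^\nu$;
\item an integer $N^\nu$, at least as large as all $|s^\nu_\beta|$, from which \eqref{eventually} holds for $L^\nu\cap A_\gamma$;
\item the values $w^\nu_k$ of $v_k|L^\nu$ for $k<N^\nu$.
\end{itemize}
Pass to an uncountable subfamily on which $H^\nu$, $N^\nu$, the projection of $Z^\nu$ on $H^\nu\cup R$, and the vectors $w^\nu_k|R$ are constant. Then (i) holds, and (ii) holds because $q^\nu\le p^\nu$. The statement in (iii) is forced by $q^\nu$ and concerns only the extension by $\PP_\gamma$, so it is forced by $q^\nu|\gamma$. Now replace $p^\nu|\gamma$ by a determined extension of $q^\nu|\gamma$, leaving the rest of $p^\nu$ unchanged.

\smallskip
{\sc Step 2.} \emph{After thinning and strengthening, we may assume that the family is prepared at every $\gamma$ used by two of its members.}

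Suppose this has been achieved for all $\gamma\ge\delta$; it holds trivially for $\delta=\alpha$. Pass to an uncountable subfamily on which the finite sets $\{\gamma<\delta:p^\nu\text{ uses }\gamma\}$ form a $\Delta$-system. If the root is empty, we are done. Otherwise apply Step 1 to its largest element $\gamma$. Only coordinates below $\gamma$ change, and none of them belongs to a set $J_{\gamma'}$ with $\gamma'\ge\gamma$. So we may continue with $\gamma$ in place of $\delta$. The ordinals decrease, and the process stops after finitely many steps.

\smallskip
{\sc Step 3.} \emph{Any two members $p^0,p^1$ of the resulting family are compatible.}

Let $\gamma$ be used by both. Take the data of the preparation at $\gamma$ and put $L=L^0\cup L^1$. Work in an extension by $\PP_\gamma$ whose generic filter contains $p^0|\gamma$ and $p^1|\gamma$. Choose $M\ge N$ such that $e_k|(L\cap A_\gamma)\in Z(L\cap A_\gamma)$ for $k\ge M$.

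For $N\le k<M$, (iii) gives $z^j\in Z^j$ agreeing with $e_k$ on $L^j\cap A_\gamma$. By (i), Lemma~\ref{amalgam} applies and provides vectors $w^j_k\in\widehat{Z^j}$. They satisfy \eqref{respect}, since $Z^j$ projects onto each $Z^j_\beta$. For $k<N$ the vectors $w_k^j$ are already given. Thus, for every $k<M$, the union $w_k=w^0_k\cup w^1_k$ is a function on $L$ that agrees with $e_k$ on $L\cap A_\gamma$ and satisfies \eqref{respect} for both conditions. Fix $\PP_\gamma$-names for $M$ and $(w_k)_{k<M}$. For $\beta\in L\cap J_\gamma$, let $r(\beta)$ be a name for
$$\big((w_k(\beta))_{k<M},\,L_\beta\big),\qquad\text{where } L_\beta=L\cap\big(A_\gamma\cup(J_\gamma\cap\beta)\big).$$
If $\gamma$ is used by only one of the two conditions, let $r$ agree with that condition on $J_\gamma$. All other coordinates of $r$ are trivial, so $r$ has finite support.

We check by induction on $\beta\le\alpha$ that $r|\beta$ is a condition extending $p^0|\beta$ and $p^1|\beta$. The only case to consider is the step from $\beta$ to $\beta+1$ for $\beta\in L\cap J_\gamma$ as above. The condition $r|\beta$ forces that $v_k|L_\beta$ is admissible for $k\ge M$. If $\beta$ is the first element of $L\cap J_\gamma$, this follows from the choice of $M$. Otherwise it is guaranteed by $r(\beta')$, where $\beta'$ is the preceding element, because $L_\beta=L_{\beta'}\cup\{\beta'\}$. So $r|\beta$ forces $r(\beta)\in\mathbb S_\beta$. It also forces $v_k=w_k$ on $L_\beta$ for $k<M$. If $\beta\in\supp p^j$, then $F^j_\beta\subset L_\beta$, and $r|\beta$ forces $Z(F^j_\beta\cup\{\beta\})=Z^j_\beta$. By \eqref{respect}, it forces $r(\beta)\le p^j(\beta)$. This completes Step 3 and proves that $\PP_\alpha$ is ccc.

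\smallskip
Up to equivalence, there are at most $\theta$ determined conditions. By the ccc and $\theta^{<\theta}=\theta$, there are at most $\theta$ nice names for subsets of any $\kappa<\theta$, and each such subset appears at a stage before $\theta$. Cohen reals are added cofinally often, so $\cc=\theta$ in the final model. The usual bookkeeping ensures that every algebra of fewer than $\theta$ subsets of $\N$ is some $\mathfrak A_\gamma$, and that every subset of $\kappa_\gamma$ is $b_\beta$ for some $\beta\in J_\gamma$.

In that model, let $Y\subset X$ with $\dens Y<\cc$, and let $t:Y\to\ell_\infty/c_0$. Choose $\gamma$ with $t(Y)\subset E_{\mathfrak A_\gamma}$, and extend $\jmath t$ to $t':X\to\ell_\infty(\kappa_\gamma)$ with the same norm. The operator $P$ of Lemma~\ref{solution} is now defined on all of $\ell_\infty(\kappa_\gamma)$. So $Pt'$ is an extension of $t$ of norm at most $2\|t\|$.
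\end{proof}

\begin{cor}
In the model of Theorem~\ref{forcing}, every subspace of $\ell_\infty/c_0$ of density at most $\kappa<\cc$ lies in a subspace isomorphic to $\ell_\infty(\kappa)$. Every isomorphism between two subspaces of density less than $\cc$ extends to an automorphism of $\ell_\infty/c_0$.
\end{cor}

\begin{proof}
By \cite[Theorems 2.6 and 2.7]{aleph}, both conclusions hold in any universally $\kappa^+$-injective space for those subspaces $Y$ of density at most $\kappa$ that form a closed direct sum with some copy of $c_0(\kappa)$. Let $Y\subset C(\N^*)$ have density at most $\kappa<\cc$, and choose a set $D\subset\N^*$ of at most $\kappa$ points that norms $Y$. Among $\cc$ disjoint nonempty clopen subsets of $\N^*$ there are $\kappa$ that miss $D$. Their characteristic functions span a copy of $c_0(\kappa)$, and $\|y+z\|\ge\|y\|$ for all $y\in Y$ and all $z$ in this copy.
\end{proof}

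\section{Open Problems}

\noindent(1) Describe in {\sf ZFC} the ultrafilters $\U$ for which $(c_0)_\U$ is $\aleph$-injective. By Theorem~\ref{single}, goodness is the answer if $V=L$, but not in every model.
\smallskip

\noindent(2) Does Martin's axiom with $\cc>\aleph_1$ imply that $\ell_\infty/c_0$ is universally $\aleph_2$-injective?

\end{document}
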